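# On the Inserter Regularization of Supersymmetric Gauge Theories at All Loop Orders

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

*Inserters of zero momentum amount to a mass that is integrated over a space of negative dimension. We give this mass to an $\mathcal N=1$ gauge theory without breaking gauge invariance or supersymmetry, using evanescent chiral multiplets that fill a de Rham complex. The result is a dimensional regularization with strictly four-dimensional spinors. For every compact gauge group, anomaly-free representation and renormalizable superpotential, we prove that the Slavnov–Taylor identity of both symmetries holds at all loop orders, before and after minimal subtraction. Real representations need one regularization parameter and chiral ones need two.*

---

A regularization is most useful when the symmetries of the theory survive it, since the Ward identities then need no repair. Supersymmetric gauge theories have long lacked a dimensional scheme for which this can be proved. Ordinary dimensional regularization [1] breaks supersymmetry. The consistent formulation of dimensional reduction [2,3] gives up the Fierz identities on which the invariance of the action rests. It has recently been reported to fail at four loops in the $\mathcal N=2$ theory, while a modified version passes the same test [4]. We know of no proof to all orders for any version.

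Other methods have their own costs. Higher covariant derivatives with Pauli–Villars fields [5] work at all orders, but lead to much harder integrals. For chiral theories, the covariant scheme of [6] preserves supersymmetry and background gauge invariance. Algebraic renormalization [7] identifies the possible anomaly, but leaves the symmetry-restoring counterterms to be computed.

Guo, Cai and Teng [8] regulated a graph by adding $q$ vertices of zero momentum, called inserters, and continuing in $q$. They treated one-loop graphs in $\phi^4$ theory, QED and some supersymmetric models, and left higher orders open. QCD was treated at one loop in [9]. In this letter we extend the idea to all loop orders and to all anomaly-free renormalizable $\mathcal N=1$ gauge theories.

The starting point can be seen in a scalar loop. If its Schwinger parameters add up to $t$, the sum over all placements of $q$ inserters multiplies the integrand by $t^q/q!$. Now

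$$
t^{q}=\int\frac{d^n\hat k}{\pi^{n/2}}\;e^{-t\hat k^2},\qquad n=-2q. \tag{1}
$$

Up to normalization, the inserters therefore give the loop a mass $|\hat k|$, integrated over $-2q$ dimensions. We drop the averaging factor of [8], which depends on the number of lines, and give each loop its own $\hat k$. The reference mass is set to one.

What is needed is thus an invariant action on $\mathbb R^4\times\mathbb R^n$ for every integer $n\ge0$. Its propagators should have the denominator $k^2=\bar k^2+\hat k^2$, with $\bar k$ the four-momentum, and its graphs should be analytic in $n$. Lorentz invariance in $4+n$ dimensions is not required, so the number of supercharges can stay at four.

Let $G$ be compact, and let the matter lie in a representation $R$ with

$$
\mathrm{tr}_R\,T^a=0,\qquad \mathrm{tr}_R\,T^a\{T^b,T^c\}=0. \tag{2}
$$

Let $W$ be an invariant superpotential of degree at most three. Write $R=R_1\oplus R_2$ with $R_1$ real; either summand may be zero. Amplitudes are taken with an infrared cutoff on the Schwinger parameters.

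**Theorem.** *The regularization constructed below has the following properties at every loop order.*

*(i) The amplitudes are meromorphic in $q$, and are made finite by local counterterms that are pure poles.*

*(ii) The Slavnov–Taylor identity of gauge invariance and supersymmetry holds identically in $q$, with or without these counterterms.*

*(iii) At $q=0$ the subtracted amplitudes of the physical fields form a renormalized perturbation series of the four-dimensional theory, and satisfy its Slavnov–Taylor identity.*

*If $R_2=0$, all integrals are ordinary $(4-2q)$-dimensional ones. If $R_2\neq0$, the loops of $R_2$ in external fields are evaluated first, with inserters of their own and minimal subtraction in a second parameter.*

Several ingredients are borrowed. A connection in extra dimensions is a chiral superfield in the superspace form of higher-dimensional Yang–Mills theory [10]. Hamada, Kawai and Sakai [11] kept chiral fermions on a brane while continuing the dimension of the gauge field, and checked this at one loop. The convergence of anomaly-free odd loops is the observation of Frolov and Slavnov [12]. Our proofs use the flow equation and its Slavnov–Taylor identity [13]. The new ingredient is a set of multiplets that keeps supersymmetry for arbitrary $n$.

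Let us first construct the action. Let $\Lambda=\bigoplus_p\Lambda^p$ be the exterior algebra of $\mathbb C^n$, with orthonormal basis $e_I$ labelled by subsets of $\{1,\dots,n\}$. The matrices $\Gamma_i=e_i\wedge{}-\iota_i$ satisfy

$$
\{\Gamma_i,\Gamma_j\}=-2\delta_{ij},\qquad \Gamma_i\partial_i=d+d^\dagger ,
$$

where $\partial_i=\partial/\partial y^i$ and $y\in\mathbb R^n$. On $\mathbb R^4\times\mathbb R^n$, the *bulk*, we take a vector multiplet $(A_\mu,\lambda,D)$ and the following four-dimensional chiral multiplets:

- $\Phi_i$, a connection along $y$, with scalar component $(A_i+i\sigma_i)/\sqrt2$;
- $\Omega=\sum_{p\ge2}\Omega_p$, adjoint-valued forms of all degrees from two upwards;
- $X=\sum_{p\ge0}X_p$, forms with values in $R_1$.

The multiplet $Z$ in $R_2$ lives on the *brane* $y=0$.

Put $\mathcal D_i=\partial_i+\sqrt2\,\Phi_i$, $\mathcal F_{ij}=[\mathcal D_i,\mathcal D_j]$ and $W_2=W(X_0,Z)-W(X_0,0)$. With $(\,,)$ the invariant bilinear pairing, the Kähler potential and superpotential are

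$$
\begin{aligned}
\mathcal K&=\int d^ny\,\big(\sigma_i\sigma_i+|\Omega|^2+|X|^2\big)+|Z|^2,\\
\mathcal W&=\int d^ny\,\Big[\tfrac1{\sqrt2}(\Omega_2,\mathcal F)+\tfrac12(\Omega,\Gamma_i\mathcal D_i\Omega)+\tfrac12(X,\Gamma_i\mathcal D_iX)+W(X_0,0)\Big]+W_2\big|_{y=0}.
\end{aligned}\tag{3}
$$

Both are invariant under the group of maps $\mathbb R^n\to G$, which acts holomorphically. Let $S_{\rm inv}$ be the standard off-shell Wess–Zumino gauge action [14] for this group and these data. It is polynomial, gauge invariant and supersymmetric for every $n$. Indeed, the usual verification needs only four-dimensional spinor algebra, the Jacobi identity and integration by parts. For $n=0$ it is the action of the given theory.

We work in Euclidean signature. After the squares of the auxiliary fields are completed, the quadratic bosonic terms in the bulk are as follows.

- $\mathcal K$ gives $\frac12F_{\mu i}^2+\frac12(\partial_\mu\sigma_i)^2+|\partial_\mu\Omega|^2+|\partial_\mu X|^2$.
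- The $D$-term gives $\frac12(\partial_i\sigma_i)^2$.
- The $F$-terms give $\frac14F_{ij}^2+\frac14(\partial_i\sigma_j-\partial_j\sigma_i)^2$, together with $|d\Omega|^2+|d^\dagger\Omega|^2$ and the same for $X$.

Adding $\frac14F_{\mu\nu}^2$, and letting $u,v$ run over all $4+n$ directions, we obtain

$$
\tfrac14F_{uv}^2+\tfrac12(\partial_u\sigma_i)^2+|\partial_u\Omega|^2+|\partial_uX|^2 . \tag{4}
$$

The Weyl fermions $\lambda+\psi_\Phi+\psi_\Omega$ fill all of $\Lambda$, as do the $\psi_X$. Their mass operator is $\Gamma_i\partial_i$, whose square is $\hat k^2$. The one piece of it that is absent from $\mathcal W$, namely $(\psi_\Phi,d\lambda)$, is supplied by the gaugino coupling. The whole tower is needed for this: $\Omega_2$ gives mass to the transverse part of $\Phi$, $\Omega_3$ to the remaining part of $\Omega_2$, and so on.

Following [7], we combine gauge transformations, supersymmetry and translations into one BRS operator $s$. Its ghosts are $c$ and the constants $\epsilon,\bar\epsilon,\xi^\mu$, with $s\xi^\mu\propto\epsilon\sigma^\mu\bar\epsilon$. We keep the auxiliary fields, so $s^2=0$ off shell. With a source $K_\varphi$ for each field $\varphi$, the action

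$$
S=S_{\rm inv}+s\!\int(\bar c,\,i\partial_uA_u+\tfrac12b)+\sum_\varphi\int K_\varphi\, s\varphi
=\tfrac12\,\varphi E\varphi+V_{\rm cl} \tag{5}
$$

satisfies the classical Slavnov–Taylor identity. The dimensionful parameters of $W$ are treated as constant external legs and included in $V_{\rm cl}$.

By (4), all propagators have the form $E^{-1}=P(k)/k^2$ with $P$ polynomial. For $Z$ one reads $\bar k^2$ for $k^2$. We shall also use that, for $D$ and for the auxiliary field $F$ of $X_0$,

$$
\langle DD\rangle,\ \langle F\bar F\rangle\ \propto\ 1-\hat k^2/k^2=\bar k^2/k^2. \tag{6}
$$

We assign dimension 1 to scalars, vectors, $c$ and $\bar c$, dimension $3/2$ to spinor fields, and dimension 2 to auxiliary fields and $b$. Further, $[\epsilon]=\frac12$, $[\xi]=0$ and $[K_\varphi]=3-[\varphi]$. Every vertex then has dimension four. Since $\xi$ anticommutes, a local term of given dimension has a bounded number of legs.

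Next we continue the algebra in $n$. A *monomial* is a product of factors of the following kinds:

- a momentum $\hat p_i$;
- a leg with no index $i$, or with one;
- a component $Y_{i_1\dots i_p}$ of a form-valued leg;
- a *chain* $(Y,\Gamma_HY')$ joining two form-valued legs, where $\Gamma_H$ is an antisymmetrized product of $\Gamma$'s.

Each leg occurs once, and all indices are contracted in pairs between different factors. Scalar products of momenta, and all four-dimensional and gauge indices, are kept in the coefficients. The vertices and $P$ are combinations of monomials. This includes the projector onto $\Omega$, which is the identity minus the projectors onto $\Lambda^0$ and $\Lambda^1$.

**Lemma 1.** *(a) Any finite set of distinct nonzero monomials, taken up to sign, is linearly independent for large $n$.*

*(b) Contractions of legs or indices reduce to monomials, with coefficients polynomial in $n$ and $N=\mathrm{tr}_\Lambda1$. The same reductions hold for every $n\ge0$, with $N=2^n$.*

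*(c) If one leg of a monomial is contracted with one leg of another, the coefficients do not depend on $n$ or $N$.*

*Proof.* (a) In a linear relation, choose a monomial with the largest number of chains. For each of its chains set $Y'=e_B$ and $Y=\sum_I y_I\,e_{B\cup I}$. Take the blocks $B$ disjoint and larger than the number of indices in the relation. Let the sets $I$, the momenta and the other legs involve only the remaining directions.

Then only monomials with exactly these chains survive, and a chain with $h$ indices becomes an arbitrary $h$-form. The claim reduces to the independence of complete contractions with $\delta_{ij}$ for large $n$ [15].

(b) We need only the Clifford relation, the definition of $\Gamma_i$, $\delta_{ii}=n$, and $\mathrm{tr}\,\Gamma_H=0$ for nonempty $H$. The last holds for every $n$, because $\Gamma_He_I=\pm e_{I\triangle H}$.

(c) The indices attached to the contracted leg are antisymmetrized. Each new contraction therefore joins an index of the first monomial to an index of the second. Neither $\delta_{ii}$ nor a trace can arise. ∎

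The sequences $n^j2^{kn}$ are linearly independent. By (a), any identity between contractions that holds for all large $n$ is therefore a polynomial identity in $n$ and $N$. Examples are $EP=k^2$, the classical Slavnov–Taylor identity, and the independence of the order of contractions. We may consequently set

$$
n=-2q,\qquad N=1 .
$$

At $q=0$ these are the true values for $n=0$. Poles and finite parts always refer to the coefficients of the monomials.

Let us now define the integrals. We restrict every Schwinger parameter to $[0,L]$, so that the propagator is $C_L=P(1-e^{-Lk^2})/k^2$. The generating functional $I_L(\varphi,K)$ of connected amputated graphs obeys

$$
\partial_LI=\frac\hbar2\,\Delta_LI-\frac12\,\frac{\delta I}{\delta\varphi}\,Pe^{-Lk^2}\,\frac{\delta I}{\delta\varphi},
\qquad \Delta_L=\frac{\delta}{\delta\varphi}\,Pe^{-Lk^2}\,\frac{\delta}{\delta\varphi}. \tag{7}
$$

Field-independent terms are dropped, and Grassmann signs are not displayed.

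A term of $I_L$ either conserves $\hat k$ or is attached to the brane. An *inserter integration*, with the measure of (1), occurs when a bulk line is closed on one term or joins two brane terms. It is the usual continued integral [16]. It is defined on the integrand itself, is linear and translation invariant, and commutes with other such integrations. In (7) it is always damped by a Gaussian and is entire in $q$.

Define the *size* $\nu$ of a term as its number of legs, counting twice the sources $K$ and the constants of dimension two. Every classical vertex has $\nu\ge3$. Order the terms first by the power $l$ of $\hbar$ and then by $\nu$. The right side of (7) at order $(l,\nu)$ then involves finitely many terms, all of lower order.

Call a function $f(p)$ *admissible* if it is a finite sum of products of a monomial, a polynomial in the momenta, and a superposition of Gaussians

$$
\exp\Big(-\sum\bar Q_{rs}\,\bar p_r\!\cdot\bar p_s-\sum\hat Q_{rs}\,\hat p_r\!\cdot\hat p_s\Big).
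$$

The superposition is taken with a distribution $T$, meromorphic in $q$ and supported in a compact set of pairs $Q=(\bar Q,\hat Q)$ of non-negative matrices. Such functions are entire in the momenta.

We seek terms of $I_L$ that are finite sums of the form

$$
\sum_{a,j\ge0}L^{\,aq+(\delta-4)/2}\,(\ln L)^j\,f_{aj}(\sqrt L\,p), \tag{8}
$$

with $f_{aj}$ admissible. Here $\delta$ is the total dimension of the legs, and $a$ counts inserter integrations.

A Taylor coefficient of degree $m$ in $p$ is a combination of the functions $L^z(\ln L)^j$, with $z=aq+(\delta+m-4)/2$. The part with $a=j=0$ and $\delta+m=4$ is called the *constant term* $[I_L]_0$. It is local, and for generic $q$ it is the only part independent of $L$.

**Lemma 2.** *Let $V$ be local, of dimension four and meromorphic in $q$, and let it equal $V_{\rm cl}$ at order $\hbar^0$. Then (7) has a unique solution of the form (8) with $[I_L]_0=V$.*

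*Proof.* We use induction on $(l,\nu)$. Products of admissible functions are admissible.

A loop integration against $e^{-k^2}$ replaces $Q$ by a Schur complement, which is again non-negative. It also produces a factor $(1+\bar Q_{kk})^{-2}$ or $(1+\hat Q_{kk})^{q}$, and Wick contractions that are smooth in $Q$. The result is admissible. Thus the right side of (7) has the form (8), divided by $L$.

We integrate each Taylor coefficient with no integration constant, and then add $V$. To see that the result has the form (8), write the integration variable as $\tau L$. The distribution $T$ is replaced by distributions of the form

$$
g\ \mapsto\ \int_0^1d\tau\,\tau^{z-1}(\ln\tau)^j\;T\big(g(\tau\,\cdot)\big).
$$

The last factor is smooth in $\tau$. Subtracting its Taylor polynomial at $\tau=0$ continues the integral meromorphically in $z$. For $a=0$ the subtracted terms are integrated directly, and the exponent zero gives one more power of $\ln L$.

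Two solutions differ at their lowest order by a term independent of $L$. This is a constant term, which proves uniqueness. ∎

This solution defines the regulated amplitudes with vertices $V$. If $R_2=0$ and ${\rm Re}\,q$ is large, every loop graph vanishes as $L\to0$. The solution is then the usual convergent Schwinger integral in $4-2q$ dimensions.

We now turn to the subtraction. We start from vertices $V_0$ that are independent of $q$. For $R_2=0$ we take $V_0=V_{\rm cl}$; the chiral case is specified below.

**Lemma 3.** *There are local counterterms, polynomial in $1/q$ without constant term, whose addition to $V_0$ makes $I_L$ finite at $q=0$. None is needed at order $\hbar^0$.*

*Proof.* Suppose that all terms below $(l,\nu)$ are finite. The operations in (7) are entire in $q$, so the $L$-derivative of the term $(l,\nu)$ is finite. Its pole part is therefore independent of $L$.

By (8), a Taylor coefficient of degree $m$ of this pole part equals $L^{(\delta+m-4)/2}$ times a polynomial in $\ln L$. It must vanish unless $m=4-\delta$. The pole part is entire in the momenta, so it is a polynomial of that degree. We subtract it from $V$.

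At order $\hbar^0$ the graphs are trees, but they can contain inserter integrations between brane vertices. It suffices to show that such trees have $\delta+m>4$.

Consider an end vertex of the tree whose internal line carries the field $\varphi$. It contributes at least $4-[\varphi]\ge2$ to $\delta+m$, because its derivatives become external momenta. A vertex with two internal lines has an external leg of positive dimension, since $\xi$ occurs only together with a source.

Hence $\delta+m\ge4$. Equality is possible only for two brane vertices joined by one $D$ or $F$ line, at zero momentum. That term vanishes by (6). So the $L$-integrals at this order converge at $q=0$, and the tree functional tends to $V_{\rm cl}$ as $L\to0$. ∎

This proves (i). Let us now consider the Slavnov–Taylor identity. With the infrared cutoff it reads $\mathcal B_L=0$, where [13]

$$
\mathcal B_L=\sum_\varphi\int\Big[\Big(E\varphi+e^{-Lk^2}\frac{\delta I}{\delta\varphi}\Big)\frac{\delta I}{\delta K_\varphi}-\hbar\,e^{-Lk^2}\frac{\delta^2I}{\delta\varphi\,\delta K_\varphi}\Big]+s\xi\cdot\frac{\partial I}{\partial\xi}. \tag{9}
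$$

At tree level and $L=0$ this is the classical identity. Wherever the limit $L\to\infty$ exists, it becomes the usual identity for connected functions. The terms of $\mathcal B_L$ have the form (8) with 4 replaced by 5, and its constant term is defined accordingly.

**Lemma 4.** *Suppose that $[\mathcal B_L]_0=0$ for $V=V_0$. Then $\mathcal B_L=0$ identically in $q$, both for $V_0$ and after minimal subtraction.*

*Proof.* Equation (7) says that $U=e^{-I/\hbar}$ is annihilated by $\partial_L-\frac\hbar2\Delta_L$. Also,

$$
\mathcal B_LU=\hbar\Big[\sum_\varphi\int\Big(\hbar\,e^{-Lk^2}\frac{\delta}{\delta\varphi}-E\varphi\Big)\frac{\delta}{\delta K_\varphi}-s\xi\cdot\frac\partial{\partial\xi}\Big]U .
$$

For each field separately,

$$
\Big[\partial_L-\tfrac\hbar2\Delta_L,\ \hbar\,e^{-Lk^2}\frac{\delta}{\delta\varphi}-E\varphi\Big]=\hbar\,(EP-k^2)\,e^{-Lk^2}\frac{\delta}{\delta\varphi}=0 .
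$$

It follows that

$$
\partial_L\mathcal B=\frac\hbar2\,\Delta_L\mathcal B-\frac{\delta I}{\delta\varphi}\,Pe^{-Lk^2}\,\frac{\delta\mathcal B}{\delta\varphi}. \tag{10}
$$

The right side involves only lower orders of $\mathcal B$. If $\mathcal B\ne0$, its lowest term is therefore independent of $L$, and equals its own constant term. This settles the case $V=V_0$.

Now include the counterterms. The constant term comes only from graphs with $a=0$. In these graphs, bulk lines only join separate pieces, while brane lines carry no index $i$. By Lemma 1(c), $[\mathcal B]_0$ is at each order a polynomial in the vertices, with coefficients independent of $q$.

This polynomial vanishes for $V_0$, and $V-V_0$ consists of pure poles. Hence $[\mathcal B]_0$ consists of pure poles. But $\mathcal B$ is finite, by Lemma 3 and (9). Its lowest term is thus both finite and a pure pole, and so is zero. ∎

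For $R_2=0$ the graphs with $a=0$ are trees, and $[\mathcal B]_0$ is the classical Slavnov–Taylor expression for $\frac12\varphi E\varphi+V$. It vanishes for $V_{\rm cl}$, so (ii) holds in this case. Moreover, the action including all counterterms solves the classical identity exactly.

To obtain (iii), set $q=0$ in the subtracted functional and evaluate it at $n=0$. This means that $\hat p=0$, that monomials with an index $i$ or a leg $\Omega$ vanish, and that $X=X_0$. Bulk and brane terms are then added together.

By Lemma 1(b), this evaluation commutes with all contractions. At $n=0$ the inserter integration is evaluation at $\hat k=0$. Since the functional is finite, no pole can compensate a term that vanishes at $q=0$. Equations (7) and (9) therefore become the equations of the four-dimensional theory.

The resulting solution has the form (8) with $a=0$, and its tree part is classical by Lemma 3. These properties characterize renormalized perturbation theory in the flow equation approach [13]. Indeed, two such solutions differ at their lowest order by a local term of dimension four, that is, by a finite counterterm. Thus (iii) follows from (i) and (ii), and the theorem is proved for real representations.

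Let us now consider chiral matter. It remains to specify $V_0$ and to verify the hypothesis of Lemma 4.

We first treat $Z$ as the only quantum multiplet. The vector multiplet, $X_0$ and $c$ at $y=0$ serve as external fields, and $s$ closes on them and the constant ghosts. In (9) the sum then runs over the components of $Z$, and the last term becomes the variation $sI$ under $s$ of all external fields and constants.

We give $Z$ its own inserters, in $n'=-2q'$ new directions on which the external fields do not depend. Replace it by $Z=\sum_pZ_p$, with $Z_p$ in $R_2$ for even $p$ and in $\bar R_2$ for odd $p$. The superpotential is

$$
\tfrac12(Z,\Gamma_i\partial_iZ)+W_2(X_0,Z_0). \tag{11}
$$

This system is gauge invariant and supersymmetric, and has no brane. We regard even and odd forms as different legs. The proof of Lemma 1 is unchanged except for the trace rule, which becomes

$$
\mathrm{tr}_{\rm even}\,1=\mathrm{tr}_{\rm odd}\,1=N/2. \tag{12}
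$$

This holds for all $n'\geq1$. Hence Lemmas 2–4 apply, and minimal subtraction in $q'$ gives a finite functional that satisfies the identity.

Rule (12) is the only one that fails at $n'=0$, so we must find where it is used. The vertices of $W_2$ involve only the component $Z_0$, and joining a chain to a component gives a component. By induction, terms containing $W_2$ have no chains.

Thus (12) enters only the one-loop term without $W_2$, which has no $Z$ legs and never feeds back into (7). All other terms have the correct limit $q'\to0$. The exceptional term tends to the average of the loops of $R_2$ and $\bar R_2$. We therefore add half their difference, $J^{\rm odd}_L$, computed directly in four dimensions.

**Lemma 5.** *Under (2), $J_L^{\rm odd}$ is given by absolutely convergent integrals, and its contribution $\mathcal B^{\rm odd}$ to (9) vanishes.*

*Proof.* The group factors are values of $\mathrm{tr}_{R_2}-\mathrm{tr}_{\bar R_2}$ on products of generators, one generator for each adjoint leg. Since $R_1$ is real, $R_2$ satisfies (2).

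On a symmetrized product of $h$ generators, this difference vanishes for even $h$. By (2) it also vanishes for $h=1$ and $h=3$. The commutation relations express any product of at most four generators through symmetrized products of at most four.

Only graphs with at least five adjoint legs therefore survive. These have $\delta\ge5$, so they converge and contain only positive powers of $L$.

The tree identity holds, so by (10) $\mathcal B^{\rm odd}$ is independent of $L$. It equals its constant term, which has dimension five and ghost number one. The variation $sJ^{\rm odd}_L$ has no constant term. The second-derivative term of (9) again needs five adjoint legs. The only candidates are thus $cA^4$ and $\xi A^5$, at zero momentum.

In both cases the source vertex is $K\rho Z$, where $\rho$ is a constant gauge rotation or a translation. Let $w$ be the part of the action bilinear in $Z$ that depends on the external fields, and put $G_L=(C_L^{-1}+w)^{-1}$. The term in question is proportional to

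$$
\mathrm{str}\big[\rho\,(1+C_Lw)^{-1}e^{-Lk^2}\big]=\mathrm{str}\big[\rho\,G_L\,C_L^{-1}e^{-Lk^2}\big].
$$

This is proportional to the expectation value, with propagator $G_L$, of the variation of $Z\,C_L^{-1}e^{-Lk^2}Z$ under $\rho$. That quadratic form is invariant under constant gauge rotations and under translations. Hence the term vanishes. ∎

We have obtained a functional $J_L$ of the four-dimensional multiplet $Z$ in external fields. It is independent of $q$, and it satisfies the flow equation and the Slavnov–Taylor identity of that system.

Now restore the bulk fields, giving their lines a separate cutoff $L'$. The graphs with $a=0$ are the trees of bulk lines built from classical bulk vertices and at most one vertex $J_L$. Their sum $I^0_{L',L}$ solves the $a=0$ part of the flow equations in both $L'$ and $L$.

The $a=0$ part of its $\mathcal B$ obeys the homogeneous equation (10) in $L'$. At $L'=0$ it is the sum of the classical bulk identity and the identity for $J_L$, and so it vanishes. It therefore vanishes for all $L'$. We define

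$$
V_0=\big[I^0_{L,L}\big]_0 . \tag{13}
$$

This is independent of $q$ and equals $V_{\rm cl}$ at order $\hbar^0$. By uniqueness, the $a=0$ part of the solution with vertices $V_0$ is $I^0_{L,L}$. The hypothesis of Lemma 4 holds, and the theorem is proved.

The difference $V_0-V_{\rm cl}$ only records the values that minimal subtraction in $q'$ assigns to the matter graphs. Nothing in it is fitted to a Ward identity. Brane loops that contain counterterms in $q$ are evaluated by the rule of Lemma 2.

As a check, consider the one-loop $\beta$ function of pure super Yang–Mills theory. At zero external $\hat p$, the loop contains the gauge field and ghosts, $2n$ real scalars $A_i,\sigma_i$, then $N-1-n$ complex scalars $\Omega$, and $N$ Weyl fermions. Their standard contributions to the one-loop coefficient add up to

$$
\Big[\frac{11}3-\frac{2n}6-\frac{N-1-n}3-\frac{2N}3\Big]C_2(G)=(4-N)\,C_2(G).
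$$

For $N=1$ this is the correct value $3C_2(G)$, independently of $n$.

We end with some remarks. The anomaly condition is used only in Lemma 5. The difference of the traces over even and odd forms is 1 for $n'=0$ and 0 for every positive $n'$. It is this non-analytic piece that requires the separate odd loop. No further condition arises at higher orders.

In the supersymmetric part of the minimal supersymmetric Standard Model, the two Higgs doublets may be put in $R_1$. The quark and lepton multiplets then enter $W$ quadratically, and the second parameter is needed only for one-loop graphs.

The method has a price. As in other dimensional schemes, the evanescent fields need counterterms, and in the chiral case bulk and brane terms must be subtracted separately. It is also not intrinsic in the strict sense of [8], since fields and directions have been added, although the spinors and supercharges are untouched.

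Beyond the $(4-2q)$-dimensional gauge field, the gauge sector has $n+2(N-1-n)=2q$ real scalars. This is the same number as in dimensional reduction, but the couplings differ, and our theorem makes no claim about that scheme. We have not treated extended supersymmetry, soft breaking, or the removal of the infrared cutoff.
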